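# Unsupervised feature learning with many hidden neurons: a continuous transition in narrow machines, a discontinuous one in wide machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** A restricted Boltzmann machine stores the features of unlabeled data in its synapses. The amount of data needed to learn them has been computed for a fixed number of hidden neurons, mostly by cavity and replica methods. We prove exact results for a binary machine whose number of hidden neurons $P$ may grow with the number of visible neurons $N$. For $P=o(N)$ and any feature strength $\beta$, the entropy of candidate features per synapse is independent of $P$ and stays positive. Learning starts continuously at data density $\beta^{-4}$, and the entropy crisis reported earlier does not occur. For wide machines, $P\gg N$, we determine the entropy, the overlap and the prediction error in a weak-feature limit. There no method recovers the features below a data density of about $7.88\,\beta^{-8}$, at which the overlap jumps. The width of the hidden layer thus changes both the order of the transition and the scaling of the critical data size.

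---

How many unlabeled examples does a neural network need before it discovers the features behind them? The restricted Boltzmann machine (RBM) is a simple setting in which this question has a precise answer. For one hidden neuron with binary synapses, Huang and Toyoizumi [1] used message passing to locate the onset of learning at $\beta^{-4}$ examples per visible neuron. They also found an entropy that turns negative, and interpreted it as the sign of a discontinuous transition. A replica calculation supported this picture [2].

Barra et al. [3] conjectured that, for uncorrelated features, learning does not depend on the number of hidden neurons. Replica calculations confirm this for two hidden neurons [4] and for any fixed number [5]. Rigorous asymptotics of training algorithms are known for a fixed number as well [6]. In Gaussian matrix models, independence of the rank is predicted for all sublinear ranks [7] and proved for rank $o(\sqrt{\ln N})$ [8]. For even-order tensors it is proved at fixed rank [9]. These results do not cover an RBM with a large hidden layer, whose hidden neurons interact through the partition function.

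Here we solve the learning problem in two regimes. In the narrow regime we prove independence of the width and explain the negative entropy. In the wide regime, which is our main result, independence fails and a discontinuous transition appears.

We consider a teacher whose synapses $\xi\in\{\pm1\}^{N\times P}$ are drawn uniformly. Its features are the columns $u_1,\dots,u_P$ of $U=\xi/\sqrt N$. Summing over the binary hidden neurons gives the distribution of the visible neurons $\sigma\in\{\pm1\}^N$,

$$p_\xi(\sigma)=\frac1{Z(\xi)}\prod_{\mu=1}^P\cosh(\beta\,u_\mu\cdot\sigma).\tag{1}$$

The student knows $\beta$ and $P$, and receives a set $\mathcal D$ of $M=\alpha N$ independent samples. We write $\gamma=P/N$. The entropy of candidate features per synapse is

$$s=-\frac{\mathbb E\ln \Pr(\xi|\mathcal D)}{NP}=\ln2-\frac{I(\xi;\mathcal D)}{NP},\tag{2}$$

where $I$ is mutual information. The prediction error $\mathcal E$ is the mean Kullback–Leibler (KL) divergence between $p_\xi$ and its posterior average. With $z$ a standard Gaussian variable, define

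$$\psi(r)=\mathbb E\ln\cosh(r+\sqrt r z)-\frac r2,\qquad T(r)=2\psi'(r)=\mathbb E\tanh(r+\sqrt rz).$$

We first take the *wide limit*

$$\beta\to0,\qquad \ln\frac1\beta\ll\gamma\ll\beta^{-2/3},\qquad N\gg\beta^{-8},\qquad \frac{\alpha\beta^8}{6}\to\lambda\in(0,\infty).\tag{3}$$

One may send $N\to\infty$ at fixed $\alpha,\beta,\gamma$ and weaken the features afterwards. One may also take $P=N^{1+a}$ and $\beta=N^{-b}$, with $0<a<2b/3$ and $b<1/8$. Let

$$\Phi(q)=\psi(4\lambda q^3)-\tfrac32\lambda q^4,\qquad q\ge0.\tag{4}$$

**Theorem 1.** *The following hold in the limit (3).*

*(i) The entropy converges:* $s\to\ln2-\lambda/2+\max\Phi$.

*(ii) For all but countably many $\lambda$, the maximizer $q_*$ of $\Phi$ is unique. In that case a feature $u_1'$ sampled from the posterior satisfies $\max_\mu|u_1'\cdot u_\mu|\to q_*$ in probability, and*

$$\frac{\mathcal E}{P\beta^8}\to\frac{1-q_*^4}{12}.$$

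*Moreover, any unit vectors $\hat u_1,\dots,\hat u_P$ computed from the data satisfy*

$$\limsup\ \mathbb E\max_{\varpi}\frac1P\sum_\mu|\hat u_\mu\cdot u_{\varpi(\mu)}|\le\sqrt{q_*},\tag{5}$$

*where $\varpi$ runs over permutations.*

*(iii) There is $\lambda_c\in[3/8,\,2\ln2]$ such that $q_*=0$ for $\lambda<\lambda_c$ and $q_*>1/2$ for $\lambda>\lambda_c$.*

Equation (4) is the known potential for estimating one binary spike in a Gaussian tensor of order four [10]. The numerical threshold in Ref. [11] gives $\lambda_c\simeq1.621^2/2$, so

$$\alpha_c\simeq7.88\,\beta^{-8}.$$

The mechanism can be read from the expansion $\ln\cosh\beta x=\beta^2x^2/2-\beta^4x^4/12+\cdots$. The quadratic term is the one kept by the Hopfield approximation of Ref. [1]. It depends on the features only through the matrix $UU^{\mathrm T}$. Specifying this matrix to the relevant accuracy takes $O(N^2\ln(1/\beta))$ bits, a vanishing fraction of the $NP$ synapses. The features must therefore be learned from the much weaker quartic term. A similar separation between quadratic and higher-order information was predicted by the replica method for supervised networks of extensive width [12].

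Next we turn to narrow machines, with no restriction on the feature strength.

**Theorem 2.** *Fix $\alpha,\beta>0$ and let $N\to\infty$ with $1\le P=o(N)$. Let $(q,r)$ be the largest solution of $q=T(r)$, $r=\alpha\beta^2T(\beta^2q)$, and put $\varphi=\psi(r)+\alpha\psi(\beta^2q)-rq/2$. Then*

$$s\to\ln2-\alpha\psi(\beta^2)+\varphi>0,\qquad \mathcal E/P\to\psi(\beta^2)-\psi(\beta^2q).\tag{6}$$

*The order parameter $q$ is continuous in $\alpha$, and is positive exactly when $\alpha>\beta^{-4}$.*

This proves the conjectured independence of the width, for the entropy and the prediction error, at every sublinear width.

It also resolves the entropy crisis. For $P=1$, Refs. [1,2] evaluate $(1-\beta\partial_\beta)\ln\mathcal Z$, where $\mathcal Z=\sum_\xi\prod_a\cosh y_a$ and $y_a=\beta u_1\cdot\sigma^a$. That expression gives the entropy when the log-weight is linear in $\beta$. Here it equals the entropy minus the posterior mean of $\sum_a(y_a\tanh y_a-\ln\cosh y_a)$. Averaged over the data and the posterior, $y_a$ converges in law to $\pm(\beta^2+\beta z)$, and each subtracted term has limiting mean $\beta^2/2-\psi(\beta^2)$. The expression per neuron thus tends to $\ln2-\alpha\beta^2/2+\varphi$. This is Eq. (17) of Ref. [2] on the Nishimori line. Its change of sign does not indicate a transition.

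The proofs are in the appendices. One bound on the information follows Guerra's interpolation idea [13], as used for inference in Ref. [14]. The other conditions on the overlap with the teacher, as in Ref. [15]. What makes both applicable to a wide RBM is an expansion of the fourth cumulant of the data that holds uniformly over all $2^N$ candidate features.

In conclusion, the binary RBM has both a continuous and a discontinuous learning transition, and the width selects between them. Theorem 1 concerns the limit (3), and we have not proved an exact jump at fixed $\beta$ and $\gamma$. The restriction $\gamma\ll\beta^{-2/3}$ comes from our error estimates. It remains open how the two regimes connect when $P$ is comparable to $N$, and whether an efficient algorithm can learn a wide machine near $\alpha_c$.

## Appendix A: Fluctuations of weakly coupled binary neurons

We use $|\cdot|$ for Euclidean length, $\|\cdot\|$ for operator norm and $\|\cdot\|_k$ for the $L^k$ norm. For $F$ on $\{\pm1\}^d$, let $\partial_iF=\frac12[F(\sigma_i=1)-F(\sigma_i=-1)]$ and $\nabla F=(\partial_iF)_i$.

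Consider a distribution $p\propto e^{H}$. Its discrete Hessian $B=(\partial_i\partial_jH)$ has zero diagonal. Suppose $\|B(\sigma)\|\le\varepsilon$ for all $\sigma$. If $\varepsilon$ is below an absolute constant, the spectral gap theorem of Anari et al. [16] gives

$$\operatorname{Var}F\le2\sum_i\mathbb E\operatorname{Var}_iF,\tag{A1}$$

where the subscript $i$ means conditioning on all neurons but $\sigma_i$. With $b=\nabla H$ and $m_i=\tanh b_i$, we have $\operatorname{Var}_iF=(1-m_i^2)(\partial_iF)^2$.

If $|\chi'|$ is convex, then $\operatorname{Var}_i\chi(F)\le4(\partial_iF)^2\,\mathbb E_i\chi'(F)^2$. Applying (A1) to $F^{k/2}$ or $e^{F/2}$ and iterating gives the standard consequences

$$\|F-\mathbb EF\|_k\le C_k\|\nabla F\|_k\quad(k=2,4,8,\dots),\qquad \mathbb Ee^{F-\mathbb EF}\le1+C\sup|\nabla F|^2,\tag{A2}$$

the second when the supremum is small enough.

Now let $H$ be even, so that odd functions have mean zero. For every unit vector $a$,

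$$\|b_i\|_k+\|a\cdot m\|_2\le C_k\varepsilon,\qquad \|a\cdot(b-m)\|_2\le C\varepsilon^3,\qquad \operatorname{Var}\sum_ia_im_i^2\le C\varepsilon^2.\tag{A3}$$

The bound on $b_i$ holds because $b_i$ is odd and $|\nabla b_i|\le\varepsilon$. For the others, write $\partial_j\chi(b_i)=\chi'(b_i)B_{ij}+O(c_iB_{ij}^2)$, where $c_i$ bounds $|\chi''|$ within $2\varepsilon$ of $b_i$. The symmetric matrix $(B_{ij}^2)$ has row sums, and hence norm, at most $\varepsilon^2$. Thus

$$\Big|\nabla\sum_ia_i\chi(b_i)\Big|^2\le C\sum_ia_i^2\big[\varepsilon^2\chi'(b_i)^2+\varepsilon^4c_i^2\big].$$

Apply (A2) with $\chi(t)=\tanh t$, $\tanh^2t$ and $t-\tanh t$. The last satisfies $|\chi'|\le t^2$ and $|\chi''|\le2|t|$.

Averaging over one neuron at a time gives the identity

$$\mathbb E[(a\cdot\sigma)F]=\mathbb E[(a\cdot m)F]+\mathbb E\sum_ia_i(1-m_i^2)\partial_iF.\tag{A4}$$

With (A3), this yields an approximate Gaussian integration by parts,

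$$\big|\mathbb E[(a\cdot\sigma)F]-\mathbb E[a\cdot\nabla F]\big|\le C\varepsilon(\|F\|_2+\|\nabla F\|_2).\tag{A5}$$

Finally, let $u\in\{\pm\delta\}^d$, and define

$$Df(x)=\frac{f(x+2\delta)-f(x-2\delta)}{4\delta},\qquad Lf(x)=\frac{f(x+2\delta)-2f(x)+f(x-2\delta)}{4\delta^2}.$$

These are local averages of $f'$ and $f''$. Direct substitution gives the exact rules

$$\nabla f(u\cdot\sigma)=u\,Df-\delta^2\sigma\,Lf,\tag{A6}$$

$$\partial_i\partial_jf(u\cdot\sigma)=u_iu_jD^2f-\delta^2(u_i\sigma_j+\sigma_iu_j)DLf+\delta^4\sigma_i\sigma_jL^2f\qquad(i\ne j).\tag{A7}$$

When using (A7), note that deleting the diagonal of a matrix at most doubles its norm.

## Appendix B: A statistical analysis of the data generated by a wide RBM

We work in the limit (3) and put $\varepsilon=\beta^2\gamma$. Then $\varepsilon^3+N^{-1/2}=o(\beta^4)$. Let $\mathcal S=\{\pm N^{-1/2}\}^N$ and $f(x)=\ln\cosh\beta x$.

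Fix a large constant $C_0$. Call a positive measure $\rho$ on $\mathcal S$ *admissible* if it has mass $P$ and $\Sigma_\rho=\int uu^{\mathrm T}d\rho$ has norm at most $C_0\gamma$. Admissible measures form a convex set. Define $p_\rho\propto e^{H_\rho}$ with $H_\rho=\int f(u\cdot\sigma)\,d\rho$. The teacher corresponds to $\rho=\sum_\mu\delta_{u_\mu}$.

For any function $c$ on $\mathcal S$ we have $|\int c(u)u\,d\rho|^2\le C_0\gamma\int c^2d\rho$. The second, third and fourth derivatives of $f$ are $O(\beta^2)$. So (A7) gives $\|B\|\le C\varepsilon$, and Appendix A applies to $p_\rho$.

Write $x=u\cdot\sigma$ and $x'=u'\cdot\sigma$ for $u,u'\in\mathcal S$. Their moments are bounded by (A2). Hence, whenever $|\chi'(t)|+|\chi''(t)|\le C(1+|t|)^5$, Eq. (A6) and Minkowski's inequality give

$$\Big\|\nabla\!\int c(u')\chi(x')\,d\rho(u')\Big\|_k\le C_k\Big(\gamma\int c^2d\rho\Big)^{1/2}.\tag{B1}$$

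Our probe of the data is the quartic

$$g(x)=-\frac{\beta^4}{12}\big(x^4-6v_0x^2+3v_0^2\big),\qquad v_0=1+\beta^2.$$

**Lemma 1.** *Under $p_\rho$, uniformly over admissible $\rho$ and $u,u'\in\mathcal S$,*

$$\mathbb Eg(x)=\frac{\beta^8}6\int(u\cdot u')^4d\rho(u')-\frac{\beta^8}4\big(u\cdot\Sigma_\rho u-\gamma-1\big)^2+o(\beta^8),\tag{B2}$$

$$\operatorname{Cov}\big(g(x),g(x')\big)=\frac{\beta^8}6(u\cdot u')^4+o(\beta^8).\tag{B3}$$

*Proof.* Let $\mathrm{He}_j$ be the monic Hermite polynomials. Suppose $\|Y\|_4+\|\nabla Y\|_4\le A$ and $\|u\cdot\nabla Y-Y^-\|_2\le AN^{-1/2}$. Apply (A5) to $Y\,\mathrm{He}_{j-1}(x)$, using (A6) and the product rule

$$\partial_i(FG)=F\partial_iG+G\partial_iF-2\sigma_i\,\partial_iF\,\partial_iG.$$

Since $|u_i|=N^{-1/2}\le\varepsilon$, we obtain, for $1\le j\le4$,

$$\mathbb E[Y\,\mathrm{He}_j(x)]=\mathbb E[Y^-\mathrm{He}_{j-1}(x)]+O(A\varepsilon).\tag{B4}$$

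Iteration gives $\mathbb E\,\mathrm{He}_4(x)=O(\varepsilon)$ and $\mathbb E[\mathrm{He}_4(x)\mathrm{He}_4(x')]=24(u\cdot u')^4+O(\varepsilon)$. As $v_0\to1$, this proves (B3).

Next take $Y_j=\int(u\cdot u')^{4-j}x'^{\,j}d\rho(u')$ for $j=0,\dots,3$. By (B1), (A2) and (A6), Eq. (B4) applies with $Y=Y_j$, $Y^-=jY_{j-1}$ and $A=C\gamma$. Therefore

$$\mathbb E[Y_3\,\mathrm{He}_3(x)]=6Y_0+O(\gamma\varepsilon).\tag{B5}$$

We now expand the local field. For a unit vector $a$, (A6) gives

$$a\cdot b=\int(a\cdot u')Df(x')\,d\rho-\frac{a\cdot\sigma}N\int Lf(x')\,d\rho.$$

The factor $N^{-1}\int Lf\,d\rho$ has mean $\beta^2\gamma+O(\beta^4\gamma)$. Its fluctuations are $O(N^{-1/2})$ in $L^4$ by (B1). Also, $Df(x)=\beta^2x-\beta^4x^3/3+\beta^6\chi(x)$ with an odd $\chi$ covered by (B1). So, in $L^2$,

$$a\cdot b=(Ja)\cdot\sigma-\frac{\beta^4}3W_a+O(\beta^6\gamma+N^{-1/2}).\tag{B6}$$

Here $J=\beta^2(\Sigma_\rho-\gamma)+O(\beta^4\gamma)$ is a deterministic matrix of norm $O(\varepsilon)$, and $W_a=\int(a\cdot u')x'^{\,3}d\rho$ satisfies $\|W_a\|_2\le C\gamma$.

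Taking $a=u$ and $F=x$ in (A4), and using (A3), (A5) and (B6), we find

$$v:=\mathbb Ex^2=1+\beta^2(u\cdot\Sigma_\rho u-\gamma)+O(\varepsilon^2).\tag{B7}$$

Now take $F=x^3-3vx$ and define the linear form $K(a)=\mathbb E[(a\cdot\sigma)F]$. Then $K(u)$ is the fourth cumulant of $x$. We have

$$\partial_iF=u_i(3x^2-3v+4/N)-6\sigma_ix/N.$$

Because $x^2-v$ is centered, the variance bound in (A3) shows that the last term of (A4) is $O(N^{-1/2})$. Replacing $m$ by $b$ in the other term and using (B6),

$$K(a)=K(Ja)-\frac{\beta^4}3\mathbb E[W_aF]+O(\varepsilon^3+N^{-1/2}).$$

Taking the supremum over unit $a$ gives $\|K\|\le C\beta^4\gamma$, so $K(Ju)=O(\varepsilon^3)$. Since $W_u=Y_3$ and $v=1+O(\varepsilon)$, Eq. (B5) yields

$$K(u)=-2\beta^4Y_0+o(\beta^4).$$

Substituting this and (B7) into $\mathbb Eg(x)=-\frac{\beta^4}{12}[K(u)+3(v-v_0)^2]$ proves (B2). ∎

**Lemma 2.** *Let $\rho,\bar\rho$ be admissible with $\|\Sigma_\rho-\Sigma_{\bar\rho}\|\le2\beta^4$, and let $\nu=\rho-\bar\rho$. Then, uniformly,*

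$$\mathrm{KL}(p_\rho\|p_{\bar\rho})=\frac{\beta^8}{12}\iint(u\cdot u')^4\,d\nu\,d\nu+o(P\beta^8).$$

*Proof.* Let $\mathbb E_t$ refer to $p_{\rho-t\nu}$, and let $\Delta=\int f(x)\,d\nu$. Then

$$\mathrm{KL}=\int_0^1(\mathbb E_0-\mathbb E_t)\Delta\,dt,\qquad \frac d{dt}\mathbb E_tF=-\operatorname{Cov}_t(F,\Delta).$$

Put $\Delta_g=\int g(x)\,d\nu$. By (B1), $\operatorname{Var}_t\Delta_g\le C\gamma P\beta^8$.

The function $f-g$ is the sum of a constant, an $O(\beta^2)$ multiple of $x^2$, and $\beta^6$ times a function covered by (B1). The quadratic part integrates to a multiple of $\sigma\cdot(\Sigma_\rho-\Sigma_{\bar\rho})\sigma$. Thus $\operatorname{Var}_t(\Delta-\Delta_g)\le C(N+\gamma P)\beta^{12}$.

By Cauchy–Schwarz, replacing $\Delta$ by $\Delta_g$ in the formula for KL costs $O(\gamma P\beta^{10})=o(P\beta^8)$. By (B2),

$$(\mathbb E_0-\mathbb E_t)g(x)=\frac{t\beta^8}6\int(u\cdot u')^4d\nu(u')+o(\beta^8),$$

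since the squared terms differ by $O(\gamma\beta^{12})$. Integrate over $t$ and over $\nu$, whose total variation is at most $2P$. ∎

## Appendix C: The entropy of candidate features in the wide RBM

We prove Theorem 1, writing $\lambda$ also for $\alpha\beta^8/6$. Call $\xi$ *good* if $\|U\|^2\le C_0\gamma$ and $|u_\mu\cdot u_\nu|\le N^{-1/3}$ for $\mu\ne\nu$. By standard bounds [17], the probability that $\xi$ is not good decays faster than any power of $N$. That event is negligible in all expectations below.

Both bounds on the information use the convexity inequality

$$(1-R^4)-4q^3(1-R)\le1-4q^3+3q^4.\tag{C1}$$

**Upper bound on the information.** We give the student side information $\Omega$ with two parts.

- If $\xi$ is good, $\Omega$ contains the point nearest to $UU^{\mathrm T}$ in a fixed $\beta^4$-net, for the operator norm, of the ball of radius $C_0\gamma$. The net has at most $(C\gamma/\beta^4)^{N^2}$ points. If $\xi$ is not good, $\Omega$ contains $\xi$.
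- $\Omega$ contains $t$ and $\sqrt t\,\xi+Z$, with $t$ uniform on $[0,N^{-1/2}]$ and $Z$ a standard Gaussian matrix.

Since $\gamma\gg\ln(1/\beta)$, we have $I(\xi;\Omega)=o(NP)$.

Fix $q\ge0$ and $r=4\lambda q^3$. We replace the samples one at a time by observations $Y^a=\sqrt{r/M}\,\xi+Z^a$ with independent Gaussian noise. Let $\mathcal F_a=(\Omega,\sigma^1,\dots,\sigma^{a-1},Y^{a+1},\dots,Y^M)$. All the $Y^a$ together carry information $NP[r/2-\psi(r)]$. The chain rule therefore gives

$$I(\xi;\mathcal D)\le NP\Big[\frac r2-\psi(r)\Big]+\sum_a\big[I(\xi;\sigma^a|\mathcal F_a)-I(\xi;Y^a|\mathcal F_a)\big]+o(NP).\tag{C2}$$

Let $\xi'$ be a posterior sample given $\mathcal F_a$, and put $R_\mu=u_\mu\cdot u'_\mu$. Let $\rho$ be the teacher's measure and $\bar\rho=\mathbb E[\rho|\mathcal F_a]$. The variational formula for mutual information gives $I(\xi;\sigma^a|\mathcal F_a)\le\mathbb E\,\mathrm{KL}(p_\rho\|p_{\bar\rho})$. Lemma 2 applies because the net point is known. Furthermore,

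$$\mathbb E\iint(u\cdot u')^4d\nu\,d\nu=\sum_{\mu,\mu'}\mathbb E\big[(u_\mu\cdot u_{\mu'})^4-(u_\mu\cdot u'_{\mu'})^4\big]\le\sum_\mu(1-\mathbb ER_\mu^4)+3\gamma^2.$$

Hence

$$I(\xi;\sigma^a|\mathcal F_a)\le\frac{\beta^8}{12}\sum_\mu(1-\mathbb ER_\mu^4)+o(P\beta^8).$$

In a Gaussian channel, the derivative of the information with respect to the signal-to-noise ratio is half the minimal squared error [18]. So $I(\xi;Y^a|\mathcal F_a)$ is at least $r/2M$ times the squared error for $\xi$ given $(\mathcal F_a,Y^a)$. Adding $Y^a$ shifts $t$ by $r/M$. The error is monotone in $t$ and at most $NP$, so this shift changes its average over $t$ by at most $NP\,r\sqrt N/M=o(NP)$. Therefore

$$I(\xi;Y^a|\mathcal F_a)\ge\frac{\beta^8}{12}\,4q^3\sum_\mu(1-\mathbb ER_\mu)-o(P\beta^8).$$

Insert both estimates into (C2), use (C1), and optimize over $q$:

$$I(\xi;\mathcal D)\le NP\big[\lambda/2-\max\Phi+o(1)\big].\tag{C3}$$

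**Lower bound on the information.** The features are independent, so $I(\xi;\mathcal D)\ge P\,I(u_1;\mathcal D)$. Let $\pi$ be uniform on $\mathcal S$, and define the score $S(u)=\sum_ag(u\cdot\sigma^a)$. The variable $u_1\cdot UU^{\mathrm T}u_1-\gamma-1$ has second moment $O(\gamma/N)$. Thus (B2) gives

$$\mathbb ES(u_1)\ge N\lambda-o(N).\tag{C4}$$

If $q_*$ is unique, fix $\eta>0$ and let $A$ be the set of $u$ for which $\max_\mu|u\cdot u_\mu|$ differs from $q_*$ by more than $\eta$. Otherwise let $A$ be empty. We show that, for some $c>0$ and uniformly over good $\xi$,

$$\mathbb E\ln\int e^{S+cN1_A}d\pi\le N\big[\lambda/2+\max\Phi+o(1)\big].\tag{C5}$$

Fix a good $\xi$. Put $Q=U^{\mathrm T}u$ and $X^a(u)=g(u\cdot\sigma^a)-\mathbb Eg(u\cdot\sigma^a)$. Then $X^a\le C\beta^4$ and $\|X^a\|_k\le C_k\beta^4$. The squared term in (B2) has a favorable sign, so

$$S(u)\le\sum_aX^a(u)+N\lambda\sum_\mu Q_\mu^4+o(N).$$

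*Step 1: discretizing the overlaps.* Round each entry of $Q$ toward zero to a multiple of $1/\gamma$, and call the result $n$. As $|Q|^2\le C_0\gamma$, the vector $n$ has at most $C_0\gamma^3=o(N^{1/4})$ nonzero entries. So only $e^{o(N)}$ vectors $n$ occur. The Gram matrix of the features in the support of $n$ is within $o(1)$ of the identity. In particular $|n|\le2$.

Put $q=(\sum n_\mu^4)^{1/4}$, $\tilde q=\max|n_\mu|\le q$ and $r=4\lambda q^3$. Taylor's formula gives

$$\sum_\mu Q_\mu^4\le4\sum_\mu n_\mu^3Q_\mu-3q^4+6C_0/\gamma.$$

The logarithm of the integral of $e^S$ over the cell labeled $n$ is therefore at most $G_n-3N\lambda q^4+o(N)$, where

$$G_n=\ln\int\exp\Big(\sum_aX^a(u)+\sqrt N\,y\cdot u\Big)d\pi,\qquad y_i=4\lambda\sum_\mu\xi_{i\mu}n_\mu^3.$$

The bound on the Gram matrix also gives $|y|/\sqrt N\le4\lambda q^2\tilde q+o(1)$.

*Step 2: replacing the samples by Gaussian fields.* Let $\langle\cdot\rangle$ be any probability measure on $\mathcal S$ independent of $X=X^a$, and let $R$ be the overlap of two draws from it. Use $\ln(1+w)\le w-w^2/2+w^3/3$ with $w=\langle e^X\rangle-1$, and then (B3):

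$$\mathbb E\ln\langle e^X\rangle\le\tfrac12\mathbb E\big[\langle X^2\rangle-\langle X\rangle^2\big]+O(\beta^{12})=\frac{\beta^8}{12}(1-\langle R^4\rangle)+o(\beta^8).$$

Let $X'(u)=\sqrt{r/\alpha}\,z^a\cdot u$, with $z^a$ a standard Gaussian vector. Use $\ln(1+w)\ge w-w^2/2$ with $w=\langle e^{X'-\langle X'\rangle}\rangle-1\ge0$:

$$\mathbb E\ln\langle e^{X'}\rangle\ge\frac{\beta^8}{12}\,4q^3(1-\langle R\rangle)-o(\beta^8).$$

Replacing the $M$ fields in turn and applying (C1) gives

$$\mathbb EG_n\le\sum_i\ell(y_i)+\frac{N\lambda}2(1-4q^3+3q^4)+o(N),\qquad \ell(y)=\mathbb E\ln\cosh(y+\sqrt rz).$$

The function $\ell''$ is a convolution of symmetric unimodal functions, so it decreases with $|y|$. Hence $\ell$ is increasing and concave as a function of $y^2$. Jensen's inequality now gives

$$\mathbb EG_n-3N\lambda q^4\le N\big[\lambda/2+\Phi(q,\tilde q)+o(1)\big],$$

where

$$\Phi(q,\tilde q)=\ell(4\lambda q^2\tilde q)-\frac r2-\frac32\lambda q^4.$$

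We have $\Phi(q,\tilde q)\le\Phi(q)$, with equality only if $\tilde q=q$. A cell that meets $A$ has $|\tilde q-q_*|\ge\eta/2$. By compactness of $\{0\le\tilde q\le q\le2\}$, there is $c>0$ with $\Phi(q,\tilde q)\le\max\Phi-c$ on all such cells.

*Step 3: maximizing over the cells.* Adding sample $a$ changes $G_n$ by a quantity $\ln\langle e^{X^a}\rangle$, which lies between $\langle X^a\rangle$ and $C\beta^4$. So the martingale differences of $G_n$ are at most $C\beta^4$ and have conditional variance at most $C\beta^8$. It follows that

$$\mathbb Ee^{\theta(G_n-\mathbb EG_n)}\le e^{C\theta^2N}\qquad(0<\theta\le1).$$

There are $e^{o(N)}$ cells, so $\mathbb E\max_n(G_n-\mathbb EG_n)=o(N)$. This proves (C5).

We now apply the Gibbs variational inequality to the posterior of $u_1$, with test function $S+cN1_A$. A posterior sample $u_1'$ has $\mathbb ES(u_1')=\mathbb ES(u_1)$. Equations (C4) and (C5) therefore give

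$$I(u_1;\mathcal D)\ge N\big[\lambda/2-\max\Phi+c\Pr(u_1'\in A)-o(1)\big].$$

Comparison with (C3) proves part (i). It also shows that $\Pr(u_1'\in A)\to0$, which is the convergence of the overlap.

**Arbitrary estimators.** Let $w_\mu$ be the signed feature matched to $\hat u_\mu$ in (5). Define $w'_\mu$ in the same way from a posterior sample $\xi'$. Given $\mathcal D$, these two vectors are independent and identically distributed. Hence

$$\Big(\frac1P\sum_\mu\mathbb E\,\hat u_\mu\cdot w_\mu\Big)^2\le\frac1P\sum_\mu\mathbb E\big|\mathbb E[w_\mu|\mathcal D]\big|^2=\frac1P\sum_\mu\mathbb E\,w_\mu\cdot w'_\mu\le\mathbb E\max_\mu|u_1'\cdot u_\mu|\to q_*.$$

**The transition.** In the variable $r$, the potential is $\psi(r)-c'\lambda^{-1/3}r^{4/3}$ with a constant $c'>0$. Its maximum is convex in $-\lambda^{-1/3}$. So the maximizing $r$ is nondecreasing in $\lambda$ and is unique outside a countable set. Stationarity gives $q_*=T(r)$, and at points of uniqueness $\partial_\lambda\max\Phi=q_*^4/2$.

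The error $\mathcal E=I(\xi;\sigma^{M+1}|\mathcal D)$ is the increment of $I(\xi;\mathcal D)$ in $M$, and it is nonincreasing in $M$. Its limit thus follows by differentiating part (i). This completes part (ii).

Let $\lambda_c=\sup\{\lambda:\max\Phi=0\}$. For $r>0$ the potential increases strictly with $\lambda$, so $q_*=0$ below $\lambda_c$. Part (i) and $s\ge0$ give $\lambda_c\le2\ln2$.

The function $T$ is increasing and strictly concave, with $T(0)=0$ and $T'(0)=1$ [19]. Hence $\psi(r)\le r^2/4$, and a positive maximizer satisfies $1>q^2\ge3/(8\lambda)$. This gives $\lambda_c\ge3/8$. By monotonicity, $q_*^2\ge3/(8\lambda_c)>1/4$ above $\lambda_c$. ∎

## Appendix D: The entropy of candidate features in the narrow RBM

We prove Theorem 2. Constants may now depend on $\alpha$ and $\beta$.

We use the following theorem of Miolane [20]. Let $Y=Z+\beta ab^{\mathrm T}/\sqrt N$ be an $N\times M$ matrix. Here $Z$ is standard Gaussian, and the entries of $a$ and $b$ are independent with fixed nondegenerate laws $\mathcal A$ and $\mathcal B$ of finite variance. Then

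$$\frac1N\mathrm{KL}(Y\|Z)\to\sup_{r\ge0}\inf_{q\ge0}\Big[\psi_{\mathcal A}(r)+\alpha\psi_{\mathcal B}(\beta^2q)-\frac{rq}2\Big],\tag{D1}$$

where $\psi_{\mathcal A}(r)=\mathrm{KL}(\sqrt r\,a_1+z\,\|\,z)$. The limit is also the largest stationary value of the bracket.

For binary laws, $\psi_{\mathcal A}=\psi_{\mathcal B}=\psi$. Since $T$ is strictly concave, a positive stationary point exists exactly when $\alpha\beta^4>1$. It is then unique, and it grows continuously from zero. Along $r=\alpha\beta^2T(\beta^2q)$, the bracket has $r$-derivative $[T(r)-q]/2$, which is positive up to that point. So (D1) equals $\varphi$ for binary laws.

**Projections of one sample.** Let $\kappa=\max(\gamma,N^{-1/2})^{1/2}$. We use the standard singular value bounds [17] and a union bound over sets of rows. Outside an event of superpolynomially small probability, $\|U^{\mathrm T}U-1\|\le C\kappa$, and every submatrix of $U$ with at most $\kappa N$ rows has norm $o(1)$.

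We claim that for such $U$ and each fixed $K$, uniformly over vectors $t$ with $\max|t_i|\le K/\sqrt N$,

$$\mathbb E_{p_\xi}e^{t\cdot\sigma}=e^{|t|^2/2}\prod_\mu\cosh(\beta u_\mu\cdot t)+o(1).\tag{D2}$$

The hidden neurons $h$ have log-weight $\sum_i\ln\cosh y_i$, where $y=\beta Uh$ and $|y|^2\le CP$. Apply (A7) with $\delta=\beta/\sqrt N$. Up to a matrix of norm $O(\sqrt\gamma)$, the Hessian is the off-diagonal part of $\beta^2U^{\mathrm T}\mathrm{diag}(1-w_i)U$, where $0\le w_i\le1$ and $\sum w_i\le CP$. At most $\kappa N$ of the $w_i$ exceed $C\kappa$. So the Hessian has norm $o(1)$, and Appendix A applies to the hidden layer.

Given $h$, the visible neurons are independent. This gives

$$\mathbb E[e^{t\cdot\sigma}|h]=\exp\big(|t|^2/2+c\cdot h+R+o(1)\big),\qquad c=\beta U^{\mathrm T}t,\quad R=t\cdot(\tanh y-y).$$

The function $R$ is odd, and $\sup|\nabla R|=O(\sqrt\gamma)$ by (A6). Thus $e^R\to1$ in $L^2$ by (A2).

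A linear tilt does not change the Hessian. So (A1) holds under every such tilt, which gives $\mathbb Ee^{\theta c\cdot h}\le e^{\theta^2|c|^2}$. For $0\le\theta\le1$, let $\mathbb E_\theta$ denote the measure tilted by $e^{\theta c\cdot h}$. Its density is bounded in $L^2$. With $b$ and $m$ referring to the untilted hidden layer,

$$\begin{aligned}\frac d{d\theta}\ln\mathbb Ee^{\theta c\cdot h}&=\sum_\mu c_\mu\,\mathbb E_\theta\tanh(\theta c_\mu+b_\mu)\\&=\sum_\mu c_\mu\tanh\theta c_\mu+\mathbb E_\theta\sum_\mu\Big[\frac{c_\mu m_\mu}{\cosh^2\theta c_\mu}+O(c_\mu^2m_\mu^2)\Big].\end{aligned}$$

The last expectation is $o(1)$ by (A3) and Cauchy–Schwarz. Integrating over $\theta$ proves (D2).

**Replacement by Gaussian data.** For a set $A\subset\mathcal S$ that depends only on $\xi$, define

$$\Psi_A(\mathcal D)=\ln\int_A\prod_a\cosh(\beta u\cdot\sigma^a)\,d\pi,\qquad \Psi=\Psi_{\mathcal S}.$$

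Let $Y=Z+\beta Uh$, where $h$ is now a uniform binary $P\times M$ matrix. The main term of (D2) is the generating function of a column of $Y$. So any fixed number of projections on vectors of $\mathcal S$ have asymptotically the same joint law for a sample and for a column. Arguing along subsequences shows that this holds uniformly.

Adding one sample increases $\Psi_A$ by $\ln\langle\cosh\beta u\cdot\sigma\rangle$, for a measure independent of that sample. Truncating $\cosh$ at a large constant changes the mean of this increment by a uniformly small amount, by (D2). After truncation, the logarithm can be approximated uniformly by a polynomial, whose mean involves only a fixed number of projections. Replacing the samples one at a time therefore gives

$$\mathbb E\Psi_A(\mathcal D)=\mathbb E\Psi_A(Y)+o(N).\tag{D3}$$

Equation (D2) also gives $\mathbb E\ln\cosh(\beta u_1\cdot\sigma)\to\psi(\beta^2)+\beta^2/2$.

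**Lower bound on the information.** The Gibbs variational inequality and (D3) give

$$I(u_1;\mathcal D)\ge M\big[\psi(\beta^2)+\beta^2/2\big]-\mathbb E\Psi(Y)-o(N).$$

Write $e^{\Psi(Y)}$ as the average of $e^{\beta u\cdot Y\tau}$ over $u\in\mathcal S$ and $\tau\in\{\pm1\}^M$. This shows that $\Psi$ is $\beta\sqrt M$-Lipschitz in operator norm. The signal contributes $\beta^2(U^{\mathrm T}u)\cdot(h\tau)$ to the exponent.

Approximate the direction of $U^{\mathrm T}u$ by a vector $e$ in an $\eta$-net of the unit sphere of $\mathbb R^P$. The net has at most $(3/\eta)^P=e^{o(N)}$ points. Hence

$$\mathbb E\Psi(Y)\le\mathbb E\max_e\Psi(Y_e)+C\eta N+o(N),$$

where $Y_e$ is the rank-one model with $a=\xi e$ and $b=h^{\mathrm T}e$.

Each $\Psi(Y_e)$ deviates from its mean by more than $\eta N$ with exponentially small probability, uniformly in $e$. For $Z$ this is Gaussian concentration. For the independent sub-Gaussian entries of $a$ and $b$ it is the martingale inequality, since the respective partial derivatives are at most $\beta^2\sum_j|b_j|/N$ and $\beta^2\sum_i|a_i|/N$. Also, $\max_e\Psi(Y_e)$ is $O(N)$ in $L^2$. We may thus take the maximum outside the expectation.

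The laws of $a_1=\sum_\mu e_\mu\xi_{1\mu}$ are uniformly sub-Gaussian. So it suffices to treat subsequences along which they converge, in quadratic Wasserstein distance, to a law $\mathcal A$. The entries of $b$ have the same law. By the Lipschitz bound we may replace both by $\mathcal A$ at cost $o(N)$. Call the resulting matrix $Y_{\mathcal A}$.

The function $e^{\Psi-M\beta^2/2}$ is a probability density with respect to the law of $Z$. Nonnegativity of relative entropy then gives

$$\mathbb E\Psi(Y_{\mathcal A})-M\beta^2/2\le\mathrm{KL}(Y_{\mathcal A}\|Z).$$

By the entropy power inequality [21], $\sum_\mu e_\mu(\sqrt r\,\xi_{1\mu}+z_\mu)$ has at least the differential entropy of $\sqrt r\,\xi_{11}+z$. The two have the same variance. Together with lower semicontinuity of KL, this gives $\psi_{\mathcal A}\le\psi$, so (D1) is at most $\varphi$. Letting $\eta\to0$,

$$I(\xi;\mathcal D)\ge P\,I(u_1;\mathcal D)\ge NP\big[\alpha\psi(\beta^2)-\varphi-o(1)\big].$$

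**Upper bound on the information.** Independence of the features gives $I(\xi;\mathcal D)\le P\,I(u_1;\mathcal D|u_2,\dots,u_P)$. Let $\zeta(u)$ be the mean of $\cosh(\beta u\cdot\sigma)$ in the RBM with features $u_2,\dots,u_P$. The conditional information equals

$$M\,\mathbb E\ln\frac{\cosh(\beta u_1\cdot\sigma)}{\zeta(u_1)}-\mathbb E\ln\int\prod_a\frac{\cosh(\beta u\cdot\sigma^a)}{\zeta(u)}\,d\pi.$$

Restrict the integral to $A=\{u:\sum_{\mu\ge2}(u\cdot u_\mu)^2\le\eta^2\}$. By (D2), $\ln\zeta\ge\beta^2/2-o(1)$ everywhere, and $\ln\zeta\le\beta^2/2+C\eta^2+o(1)$ on $A$. With (D3), the conditional information is at most

$$M\big[\psi(\beta^2)+\beta^2/2\big]-\mathbb E\Psi_A(Y)+C\eta^2N+o(N).$$

On $A$, deleting the features $\mu\ge2$ from $Y$ changes $\mathbb E\Psi_A$ by at most $C\eta N$. What remains is the binary rank-one model, which is independent of $A$. Its posterior gives the complement of $A$ mean mass at most $\gamma/\eta^2\to0$, and $\pi$ obeys the same bound. Since $\ln\pi(A)\le\Psi_A\le\Psi$ and $\|\Psi\|_2=O(N)$, removing the restriction costs $o(N)$.

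Equation (D1) now gives $\mathbb E\Psi_A(Y)\ge M\beta^2/2+N\varphi-C\eta N-o(N)$. As $\eta\to0$, the upper bound matches the lower bound. This proves the formula for $s$.

Finally, stationarity gives $\partial_\alpha\varphi=\psi(\beta^2q)$, and the formula for $\mathcal E$ follows as in Appendix C. Since $q<1$, the limiting entropy decreases strictly in $\alpha$. It is nonnegative for every $\alpha$, so it is strictly positive. ∎
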